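\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm, algorithmic}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\vF}{\hat{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{\Large Online Network Design via One Radius per Terminal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Umboh (\emph{SODA} 2015) used tree embeddings to analyze deterministic
$O(\log k)$-competitive algorithms, where $k$ is the number of terminals, for
four online problems.
\begin{enumerate}
\item Steiner network with edge duplication.
\item Rent-or-buy.
\item Connected facility location.
\item Prize-collecting Steiner forest.
\end{enumerate}
We give a short, self-contained proof of all four bounds. Each terminal
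receives one radius when it arrives, some terminals become hubs, and two hubs
are linked when their distance is at most four times the smaller radius. The
links form a forest, so each can be charged to one of its endpoints. We bound
the radii by measuring the optimal solution inside balls. The proof needs
neither an embedding theorem nor the Berman--Coulston algorithm, and one
analysis handles both rents and penalties.
\end{abstract}

\section{Introduction}

In online network design, connectivity requests arrive over time. Each must be
served before the next is seen, and purchases cannot be undone. Already for
Steiner tree, the best possible competitive ratio on $k$ terminals is
$\Theta(\log k)$~\cite{IW}. Umboh~\cite{Umboh} extended the upper bound to four
more general problems.

His proof has three layers. The embedding theorem of Fakcharoenphol, Rao and
Talwar~\cite{FRT} supplies a hierarchically separated tree (HST) on which the
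optimum grows by a factor of $O(\log k)$. The Steiner forest algorithm of Berman
and Coulston~\cite{BC} is charged to the cuts of this tree, level by level.
Finally, separate arguments treat single-source rent-or-buy, multi-source
rent-or-buy, connected facility location and penalties.

We replace the first layer by direct ball arguments, the second by the
observation that a rooted forest has at most one parent edge per vertex, and the
third by a single theorem. No outside result is used in the proofs.

\subsection{Our Results}

The input graph $G=(V,E)$ is complete and its edge lengths $d$ form a metric.
The algorithm sees distances only among the terminals that have arrived, and the
facilities if there are any. We write $c(H)$ for the total length of a
(multi-)graph $H$ and $\OPT$ for the offline optimum. Requests may repeat, and
$k\ge2$ counts the \emph{distinct} vertices that appear in them. The following
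are Theorems 1.1--1.4 of~\cite{Umboh}.

\paragraph{Steiner problems.}
A request is a pair $(s_i,t_i)$ with an integer $R_i\ge1$. The algorithm must
extend its multigraph so that it contains $R_i$ edge-disjoint paths between
$s_i$ and $t_i$, and it pays for every copy of an edge. Steiner forest is the
case where all $R_i=1$.

\begin{theorem}\label{thm:SN}
Online Steiner network with edge duplication has a deterministic
$O(\log k)$-competitive algorithm.
\end{theorem}

\paragraph{Rent-or-buy.}
A parameter $M\ge0$ is given. An edge can be bought permanently for $M$ times
its length, or rented for one request at its length. Each pair $(s_i,t_i)$ must
be connected on arrival by bought and rented edges.

\begin{theorem}\label{thm:ROB}
Online rent-or-buy has a deterministic $O(\log k)$-competitive algorithm.
\end{theorem}

\paragraph{Connected facility location.}
We are given $M\ge0$, facilities $F\subseteq V$ with opening costs $f_x$, and a
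root $r\in F$ with $f_r=0$. Each arriving client $i$ is permanently assigned to
an open facility $\sigma(i)$, and a growing tree must join the open facilities
to $r$. The cost is the sum of the opening costs, $M$ times the length of the
tree, and $\sum_i d(i,\sigma(i))$. Here $k$ is the number of clients.

\begin{theorem}\label{thm:CFL}
Online connected facility location has a deterministic $O(\log k)$-competitive
algorithm.
\end{theorem}

\paragraph{Prize-collecting Steiner forest.}
Each pair $(s_i,t_i)$ comes with a penalty $\pi_i$. The algorithm either buys
edges, at their length, so that the pair is connected, or irrevocably pays
$\pi_i$.

\begin{theorem}\label{thm:PCSF}
Online prize-collecting Steiner forest has a deterministic
$O(\log k)$-competitive algorithm.
\end{theorem}

\paragraph{Our Techniques.}
The radius of a terminal is the largest relevant scale at which it sees no hub
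of that size nearby. At all larger scales it does see one, and these hubs form a
connected chain leading to its partner. So the terminal has to pay for one scale
only. Terminals that pay for the same scale are spread out, which lets us charge
each scale to the optimum. Only $O(\log k)$ scales matter.

For rent-or-buy, the argument loses a logarithm against the optimum's buying
cost but only a constant against its rent. Connected facility location follows
from this, because we can afford to move each client to a nearby facility before
deciding what to buy.

\subsection{Related Work}

Packing balls around terminals is the classical way to analyze online Steiner
problems~\cite{AAB,BC}; see~\cite{Pan} for an exposition of the Steiner forest
case, and~\cite{HLP} for penalties. Buying extra edges between nearby terminals
is the idea of Berman and Coulston~\cite{BC}. It cannot be dropped, as the plain
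greedy algorithm has ratio $\Theta(\log k\log\log k)$~\cite{GHHJ}. Our linking
rule also resembles the scale-by-scale merging used offline by Gupta and
Kumar~\cite{GK} and by Mahabadi et al.~\cite{MRTV}.

The closest work is~\cite{Umboh}. From it we take witness sets, the use of a
virtual facility location solution, and the grouping of requirements into
classes, which goes back to Agrawal, Klein and Ravi~\cite{AKR}. The facility
location routine in Section~\ref{sec:CFL} and its analysis are essentially those
of Fotakis~\cite{Fot}. What we add is the single-radius construction with its
forest charging, the overlap count in Lemma~\ref{lem:value}, and the common
treatment of the last three problems through Theorem~\ref{thm:main}.

Earlier bounds for rent-or-buy and connected facility location are
in~\cite{AAB} and~\cite{SWL}. For primal-dual proofs of Theorem~\ref{thm:PCSF}
and their history, see Qian, Umboh and Williamson~\cite{QUW}. Borst and
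Venzin~\cite{BV} recover Theorem~\ref{thm:ROB} as a special case of a
node-weighted result based on online prize-collecting set cover. Our rent-or-buy
algorithm necessarily differs from the multi-source algorithm printed in the
arXiv version of~\cite{Umboh}, which has ratio $\Omega(k)$
(Appendix~\ref{app:example}).

\paragraph{Roadmap.}
Section~\ref{sec:basics} introduces hubs, and Section~\ref{sec:SF} applies them
to Steiner forest. Sections~\ref{sec:SN}--\ref{sec:PCSF} prove the four theorems
in order. The appendices compare our algorithms with those of~\cite{Umboh} and
are not needed for the theorems.

\section{Basics of Hubs}\label{sec:basics}

A \emph{terminal} is an endpoint of a request. Different requests have different
terminals, even when these lie at the same vertex. Let $D_v$ be the distance
from terminal $v$ to its partner. A \emph{scale} is a number $2^j$ with
$j\in\mathbb Z$, and logarithms are in base $2$.

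Terminals are processed one at a time. When $v$ is processed, it receives a
permanent \emph{radius} $\rho_v$ and may be declared a \emph{hub}.

\begin{definition}[Gaps and radii]
A hub $z$ \emph{covers} $v$ at scale $\lambda$ if
$d(v,z)\le\lambda\le\rho_z$. Let $\gap(v)$ be the largest scale
$\lambda\le D_v$ at which no current hub covers $v$, or $0$ if there is no such
scale. The radius $\rho_v$ is the value of $\gap(v)$ just before $v$ is
processed.
\end{definition}

Gaps never increase. If $v$ becomes a hub, its gap drops to $0$, since it covers
itself at every scale up to $\rho_v$. The definition also gives the
\emph{separation property}: if $z$ is a hub and $v$ is a later terminal, then
\begin{equation}\label{eq:sep}
\rho_v=\rho_z>0 \quad\Longrightarrow\quad d(v,z)>\rho_z .
\end{equation}
In Section~\ref{sec:CFL} we start with one extra hub of infinite radius at the
root $r$. It is not a terminal and is left out of sums over hubs.

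We maintain a graph $H$, initially without edges. Isolated vertices count as
components. After processing both terminals of a request, we apply the following
rule.

\begin{definition}[Linking]
While there are hubs $z,z'$ in different components of $H$ with
$d(z,z')\le4\min\{\rho_z,\rho_{z'}\}$, add the edge $(z,z')$ to $H$.
\end{definition}

The next two lemmas hold however the hubs are chosen.

\begin{lemma}\label{lem:link}
$c(H)\le4\sum_{\text{hubs }z}\rho_z$.
\end{lemma}

\begin{proof}
The graph $H$ is a forest. Root each of its trees, at $r$ if the tree contains
the extra hub. Each edge was added for two hubs; charge it to the one at its
child end. No hub $z$ is charged twice, and its charge is at most $4\rho_z$.
\end{proof}

\begin{lemma}\label{lem:route}
After linking for a request $(s,t)$, either
$d(s,t)\le2\max\{\gap(s),\gap(t)\}$, or some component $K$ of $H$ satisfies
$d(s,K)\le2\gap(s)$ and $d(t,K)\le2\gap(t)$.
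\end{lemma}

\begin{proof}
Suppose the first alternative fails, and let $\Delta$ be the scale with
$\Delta\le d(s,t)<2\Delta$. Both gaps are less than $\Delta$. For every scale
$\lambda$ with $\gap(s)<\lambda\le\Delta$, choose a hub $z_\lambda$ covering $s$
at that scale. Consecutive hubs $z_\lambda,z_{2\lambda}$ have radii at least
$\lambda$ and distance at most $3\lambda$. Hence all the $z_\lambda$ lie in one
component $K$. Since $d(s,z_\lambda)\le\lambda$, we get $d(s,K)\le2\gap(s)$:
take $\lambda=2\gap(s)$, or let $\lambda\to0$ if the gap is zero.

Choose hubs $z'_\lambda$ for $t$ in the same way. The hubs $z_\Delta$ and
$z'_\Delta$ have radii at least $\Delta$ and distance at most
$2\Delta+d(s,t)<4\Delta$. So the two components coincide.
\end{proof}

In the analysis, we regard each edge of $G$ as an interval of its length and
extend $d$ to all points by shortest paths. Let $B(v,a)$ be the closed ball of
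radius $a$ around $v$ in this space. If $a\le D_v$, every path from $v$ to its
partner has length at least $a$ inside $B(v,a)$. This applies to every
$a\le\rho_v$, since $\rho_v\le D_v$.

\section{Warm up: Steiner Forest}\label{sec:SF}

The algorithm makes every terminal a hub and buys $H$. All gaps are then zero,
so Lemma~\ref{lem:route} shows that every pair is connected.

\paragraph{Analysis.}
Fix a scale $\rho$. By~\eqref{eq:sep}, the terminals of radius $\rho$ have
disjoint balls $B(v,\rho/2)$, and each ball contains length at least $\rho/2$ of
the optimum. Their radii therefore sum to at most $\min\{2\OPT,k\rho\}$. No
radius exceeds $\OPT$. The scales up to $\OPT/k$ contribute at most $2\OPT$ in
total, and at most $\log k+1$ scales remain. Lemma~\ref{lem:link} gives
$c(H)\le8(\log k+2)\OPT$.

\section{Steiner Network}\label{sec:SN}

We now prove Theorem~\ref{thm:SN}.

\paragraph{Intuition.}
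We solve one Steiner forest instance per requirement class. Balls from different
classes may overlap. However, among terminals that cost the same amount, the
radii shrink geometrically from class to class, so the overlaps lose only a
constant factor.

\paragraph{Algorithm.}
The \emph{class} of request $i$ is the power of four $w$ with $w\le R_i<4w$. For
each class $w$ that appears, run a separate copy of the algorithm of
Section~\ref{sec:SF}, and buy $4w$ copies of each edge it selects.

\paragraph{Analysis.}
The solution is feasible. Let $w_v$ be the class of terminal $v$, and call
$w_v\rho_v$ its \emph{value}. By Lemma~\ref{lem:link}, the algorithm pays at
most $16$ times the total value. Let $n_p$ be the number of terminals of value
$p$.

\begin{lemma}\label{lem:value}
For every $p>0$, we have $p\,n_p\le12\OPT$.
\end{lemma}

\begin{proof}
Consider only terminals of value $p$, and put $B_v=B(v,\rho_v/4)$. Write
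$u\prec v$ if $\rho_u<\rho_v$ and $B_u$ meets $B_v$. Define the \emph{core} of
$v$ to be $B_v\setminus\bigcup_{u\prec v}B_u$. Terminals of equal radius have
equal class, so their balls are disjoint by~\eqref{eq:sep}. Thus all cores are
disjoint.

Along a path from $v$ to its partner, the function $d(v,\cdot)$ takes every
value in $[0,\rho_v/4]$. On $B_u$, it stays in an interval of length $\rho_u/2$.
As the function is $1$-Lipschitz, the path has length at least
$\rho_v/4-\sum_{u\prec v}\rho_u/2$ in the core of $v$. The optimum contains
$w_v$ edge-disjoint such paths, so
\[
\OPT\ \ge\ \sum_v w_v\Big(\frac{\rho_v}{4}-\sum_{u\prec v}\frac{\rho_u}{2}\Big)
\ =\ \frac{p\,n_p}{4}-\sum_u\frac{\rho_u}{2}\sum_{v:\,u\prec v}w_v .
\]
Fix $u$. Every $v$ with $u\prec v$ has $w_v<w_u$. No two such terminals $v,v'$
have the same class, since otherwise
$d(v,v')\le\rho_v/4+\rho_u/2+\rho_v/4\le\rho_v$, contrary to~\eqref{eq:sep}.
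The inner sum is therefore at most $w_u(\frac14+\frac1{16}+\cdots)=w_u/3$.
Hence $\OPT\ge p\,n_p/4-p\,n_p/6$.
\end{proof}

It remains to sum over $p$. Every terminal has $w_v\rho_v\le w_vD_v\le\OPT$. So
the positive values have the form $p=2^{-j}P$, where $j\ge0$ and $P$ is the
largest scale not exceeding $\OPT$. A terminal of this value has
$p\le w_vD_v<2^{j+1}p$. Once the vertices of $v$ and its partner are fixed, this
leaves at most $j+1$ classes, and each has at most one such terminal
by~\eqref{eq:sep}. Thus $n_p\le k^2(j+1)$, and the total value is at most
\[
\OPT\cdot\sum_{j\ge0}\min\{12,\ k^2(j+1)2^{-j}\}\ =\ O(\log k)\OPT,
\]
as we see by splitting the sum at $j=\lceil2\log k\rceil$. This proves
Theorem~\ref{thm:SN}.

\section{Rent-or-Buy}\label{sec:ROB}

We also allow each request to be declined for a penalty $\pi_i\in[0,\infty]$.
The \emph{service cost} of a request is the rent or penalty paid for it.
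Theorem~\ref{thm:ROB} is the case $\pi_i=\infty$ of the following result.

\begin{theorem}\label{thm:main}
Suppose an offline solution buys $H^*$ and has total service cost $S^*$. Then
Algorithm~\ref{alg:ROB} pays at most $O(\log k)\,Mc(H^*)+O(1)\,S^*$.
\end{theorem}

\paragraph{Intuition.}
By Lemmas~\ref{lem:link} and~\ref{lem:route}, a terminal can either rent at a
cost of about $\rho_v$, or become a hub at a cost of about $M\rho_v$. We make it
a hub once nearby terminals of the same radius have spent that much.

\paragraph{Algorithm.}
Algorithm~\ref{alg:ROB} gives each terminal $v$ a \emph{cost share} $y_v$ and a
\emph{witness set} $W(v)$. For a set $U$ of terminals, write
$y(U)=\sum_{v\in U}y_v$. In the last step, Lemma~\ref{lem:route} offers either
the edge $(s_i,t_i)$ or the shortest edges from $s_i$ and $t_i$ to $K$. In both
cases the rent is at most $2\gap(s_i)+2\gap(t_i)$.

\begin{algorithm}[ht]
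\caption{Online Rent-or-Buy with Penalties}\label{alg:ROB}
\begin{algorithmic}[1]
\WHILE{request $(s_i,t_i,\pi_i)$ arrives}
\FOR{$v=s_i$, then $v=t_i$}
\STATE $\rho_v\leftarrow\gap(v)$ and $y_v\leftarrow\min\{\rho_v,\,M\rho_v,\,\pi_i\}$
\STATE $W(v)\leftarrow$ the terminals $u$ so far, including $v$, with $\rho_u=\rho_v$ and $d(u,v)\le\rho_v/2$
\STATE Make $v$ a hub if $y(W(v))\ge M\rho_v$
\ENDFOR
\STATE Apply the linking rule and buy the new edges of $H$
\STATE Rent the edges offered by Lemma~\ref{lem:route} or pay $\pi_i$, whichever is cheaper
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis.}
Let $Y$ be the sum of all shares. We first show that the shares pay for the
algorithm.

\begin{lemma}\label{lem:share}
We have $Mc(H)\le4Y$. Moreover, once a terminal $v$ of request $i$ has been
processed, $\min\{\gap(v),\pi_i\}\le y_v$. Consequently the algorithm pays at
most $6Y$.
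\end{lemma}

\begin{proof}
By~\eqref{eq:sep}, hubs of positive radius have disjoint witness sets. So
$\sum_zM\rho_z\le Y$, and Lemma~\ref{lem:link} gives the first claim. If $v$ is
a hub, its gap is zero. Otherwise $y_v\le y(W(v))<M\rho_v$, so
$y_v=\min\{\rho_v,\pi_i\}\ge\min\{\gap(v),\pi_i\}$. Hence request $i$ has
service cost at most
$\min\{2\gap(s_i)+2\gap(t_i),\,\pi_i\}\le2y_{s_i}+2y_{t_i}$.
\end{proof}

Next, shares of one scale cannot accumulate in one place.

\begin{lemma}\label{lem:sparse}
If the terminals in $U$ all have radius $\rho>0$ and pairwise distances at most
$\rho/2$, then $y(U)\le2M\rho$.
\end{lemma}

\begin{proof}
Each share is at most $M\rho$, so assume $|U|\ge2$. Let $u$ and $v$ be the
second-to-last and last terminals of $U$. By~\eqref{eq:sep}, $u$ is not a hub.
Therefore $y(U)\le y(W(u))+y_v\le2M\rho$.
\end{proof}

Together with Lemma~\ref{lem:share}, the following bound proves
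Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:opt}
$Y\le(16\log k+68)\,Mc(H^*)+16S^*$.
\end{lemma}

\begin{proof}
Put $L=c(H^*)$. Call $v$ \emph{heavy} if $y_v$ exceeds eight times the offline
service cost of its request. The shares of the other terminals sum to at most
$16S^*$.

Let $v$ be a heavy terminal of request $i$. Since $y_v\le\pi_i$, the offline
solution does not pay this penalty, so it connects $v$ to its partner. Since
$y_v\le\rho_v$, it rents length less than $\rho_v/8$ to do so. Hence $H^*$ has
length at least $\rho_v/8$ inside $B(v,\rho_v/4)$. In particular,
$\rho_v\le8L$.

Let $Y_\rho$ be the total share of the heavy terminals of radius $\rho$. Give
each of their balls $B(v,\rho/4)$ weight $y_v$. By Lemma~\ref{lem:sparse}, the
balls containing any one point have total weight at most $2M\rho$. Integrating
over $H^*$ yields
\[
Y_\rho\cdot\rho/8\le2M\rho\cdot L,\qquad\text{that is,}\qquad Y_\rho\le16ML .
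\]
Applying Lemma~\ref{lem:sparse} at each of the $k$ vertices also gives
$Y_\rho\le2kM\rho$. So the scales up to $L/k$ contribute at most $4ML$ in total.
At most $\log k+4$ scales lie in $(L/k,8L]$, and each contributes at most
$16ML$.
\end{proof}

\section{Connected Facility Location}\label{sec:CFL}

We deduce Theorem~\ref{thm:CFL} from the analysis above.

\paragraph{Intuition.}
We first solve facility location without the connectivity constraint, and then
treat each client's facility as a rent-or-buy terminal. This displacement costs
$O(\log k)\OPT$. It enters only the term $S^*$ of Lemma~\ref{lem:opt}, so no
second logarithm appears.

\paragraph{Algorithm.}
Maintain a set $\vF$ of \emph{virtual facilities}, initially $\{r\}$, and let
$\Phi=\sum_{x\in\vF}f_x+\sum_jd(j,\vF)$, where $j$ ranges over the clients so
far. Run Algorithm~\ref{alg:ROB} in the background, with the extra hub at $r$.
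When client $i$ arrives, do the following.
\begin{enumerate}
\item While adding a facility to $\vF$ would lower $\Phi$, add one that lowers
it most. Then let $x_i$ be the virtual facility nearest to $i$.
\item Give the request $(x_i,r,\infty)$ to Algorithm~\ref{alg:ROB}.
\item Build the component $K$ of $H$ that contains $r$, open all its vertices,
and assign $i$ to the nearest one.
\end{enumerate}
The tree $K$ only grows, and its vertices belong to $\vF$. So this is a feasible
online solution.

\paragraph{Analysis.}
Let $\Gamma=\sum_{x\in\vF}f_x+\sum_id(i,x_i)$ be the final cost of the virtual
solution. The next lemma is essentially due to Fotakis~\cite{Fot}; we prove it
for completeness.

\begin{lemma}\label{lem:FL}
$\Gamma\le O(\log k)\OPT$.
\end{lemma}

\begin{proof}
Fix a facility $x$ of the optimal solution. Let $A$ be the total assignment cost
of its clients, and put $b=f_x+2A$. Let $i$ be the $h$-th of these clients, and
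let $j$ range over the first $h$. After $i$ is handled, adding $x$ does not
lower $\Phi$, so
\[
f_x\ \ge\ \sum_j\big(d(j,\vF)-d(j,x)\big)\ \ge\ h\,d(x,\vF)-2A .
\]
Thus $d(x,\vF)\le b/h$ from then on, and $d(i,x_i)\le d(i,x)+b/h$.

If $h>1$, the same bound for $h-1$ shows that handling $i$ raises $\Phi$ by at
most $d(i,x)+b/(h-1)$. If $h=1$, it raises $\Phi$ by at most $d(i,x)+f_x$,
because adding $x$ was an option. Both amounts are at most $d(i,x)+2b/h$. Since
$\Phi$ starts at zero and bounds the opening cost, $\Gamma$ is at most the sum
of $2d(i,x)+3b/h$ over all clients. The clients of $x$ contribute at most
$2A+3b(1+\ln k)$, and summing over $x$ proves the lemma.
\end{proof}

A terminal at $r$ always has gap zero. So either alternative of
Lemma~\ref{lem:route} gives $d(x_i,K)\le2\gap(x_i)$, which is at most $2y_{x_i}$
by Lemma~\ref{lem:share}. The same lemma gives $Mc(K)\le4Y$. Our total cost is
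therefore at most $\Gamma+6Y$.

To bound $Y$, serve the background requests offline as follows. Buy the tree
$H^*$ of the optimal connected facility location solution, and rent the edge
from $x_i$ to the facility that serves $i$ in that solution. Then
$Mc(H^*)\le\OPT$ and, by the triangle inequality, $S^*\le\Gamma+\OPT$. The
requests use at most $k+1$ vertices, so Lemma~\ref{lem:opt} gives
$Y\le O(\log k)\OPT+16\Gamma$. Lemma~\ref{lem:FL} now completes the proof of
Theorem~\ref{thm:CFL}.

\section{Prize-Collecting Steiner Forest}\label{sec:PCSF}

Simulate Algorithm~\ref{alg:ROB} with $M=1$. Buy every edge that it buys or
rents, and pay the penalties that it pays. This is feasible and costs no more
than the simulation. The optimal prize-collecting solution is a valid offline
solution in Theorem~\ref{thm:main}, so Theorem~\ref{thm:PCSF} follows.

\appendix

\section{Why the Radius Must Adapt}\label{app:example}

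Algorithm~3 of~\cite{Umboh} looks for witnesses only at the scale of the whole
request. For a pair with $\lfloor\log d(s_i,t_i)\rfloor=j$, it counts the marked
terminals of class $j$ at distance less than $2^{j-2}$ from each endpoint. If
some endpoint has fewer than $M$, it rents and marks that endpoint, trying $s_i$
first. Otherwise it connects the pair by bought edges.

Take an integer $M\ge1$ and $3M$ pairs on $k=6M$ distinct vertices. Any two
sources, and any two sinks, are at distance $1$. Every source is at distance $8$
from every sink. The first $M$ requests mark sources and the next $M$ mark
sinks. The last $M$ pairs are then connected by bought edges, which costs at
least $M^2$. Renting throughout costs $24M$, so the ratio is at least $k/144$.

The failing step is in Lemma~5.4 there, which uses witnesses of class $j$ for
terminals whose class is only known to be at least $j$. This remark concerns the
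October 2014 arXiv text; we have not checked other versions. In
Algorithm~\ref{alg:ROB}, radii shrink once large hubs are present, and witnesses
are collected again at the smaller scale.

\section{Comparison with HST Optima}

The analysis in~\cite{Umboh} also compares the algorithms for Steiner network,
rent-or-buy and penalties with the optimum $\OPT(T)$ on every HST embedding $T$
of the terminal vertices. Our algorithms cost $O(1)\OPT(T)$ as well. In that
setting, a level-$j$ edge has length $2^{j-1}$ and cuts off a set of diameter
less than $2^j$, and level-$0$ edges cut off single vertices.

Assign each terminal $v$ with $\rho_v>0$ to the edge above it at level
$\max\{0,\log\rho_v-1\}$. This edge separates $v$ from its partner and has
length at least $\rho_v/4$. An edge of length $\ell$ receives terminals of
radius $4\ell$ only, unless its level is $0$, in which case it receives
terminals at one vertex with radii at most $4\ell$.

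For Algorithm~\ref{alg:ROB}, Lemma~\ref{lem:sparse} bounds the shares assigned
to such an edge by $16M\ell$. If the tree optimum buys the edge, we charge them
to that purchase. If it does not, each assigned terminal has $y_v$ at most four
times the service cost of its request in the tree optimum. Hence
$Y\le16\OPT(T)$.

For Steiner network, \eqref{eq:sep} shows that the radii assigned to the edge
from one class sum to at most $8\ell$. If $w$ is the largest class assigned to
it, the edge receives value at most $\frac43w\cdot8\ell$, while the tree optimum
buys at least $w$ copies of it. So the total value is at most
$\frac{32}{3}\OPT(T)$.

\end{document}
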